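\documentclass[11pt]{article}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{dfn*}{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Isoperimetry, Spectral Gap and Concentration\\ under Convexity up to a Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
E. Milman proved that under the $CD(0,\infty)$ condition, Cheeger's isoperimetric inequality, Poincar\'e's inequality, exponential concentration and first-moment concentration are equivalent, with dimension-free constants. We show that convexity is only needed up to a constant factor. The equivalence holds whenever the heat semi-group satisfies $|\nabla P_t f| \leq \kappa P_t |\nabla f|$ for some finite $\kappa$, and under a still weaker condition on the resolvent. Under the latter condition we find the optimal dependence on $\kappa$: the loss in passing from first-moment concentration to isoperimetry is of order $\kappa^4$. By contrast, the equivalence fails under the estimate $|\nabla P_t f| \leq \kappa (P_t |\nabla f|^p)^{1/p}$, for every $p>1$ and $\kappa>1$. The proof does not use concavity of the isoperimetric profile, which is false in this generality. It also shows that concentration implies spectral gap for finite reversible Markov chains of non-negative Bakry--\'Emery curvature.
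\end{abstract}

\section{Introduction}

We consider a separable metric space $(\Omega,d)$ carrying a Borel probability measure $\mu$, which is not a point mass, and a $\mu$-symmetric diffusion semi-group $P_t = e^{tL}$. The main example is a connected Riemannian manifold, possibly with boundary, with its geodesic distance, a measure $d\mu = e^{-\psi} dvol$, and the Neumann Laplacian $L = \Delta - \nabla \psi \cdot \nabla$. The general setting is described in Section \ref{sec:prelim}. Throughout, $C,c>0$ are universal constants whose values may change from line to line, and $A \simeq B$ stands for $cB \leq A \leq CB$.

\subsection{The Hierarchy}

For a Borel set $A$, let $A_r := \set{x \,;\, d(x,A)<r}$ and $\mu^+(A) := \liminf_{\eps \to 0} (\mu(A_\eps)-\mu(A))/\eps$. The isoperimetric profile and the concentration function are:
\[
\tilde I(t) := \inf \set{\mu^+(A) \,;\, \mu(A) \in \set{t,1-t}} ~, \qquad
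\alpha(r) := \sup \set{1-\mu(B_r) \,;\, \mu(B) \geq 1/2} ~.
\]
We write $E_\mu f = \int f d\mu$ and keep the notation of \cite{Mil09}.

\begin{dfn*}
$D_{Che}$, $D_{Poin}$, $D_{Exp}$ and $D_{FM}$ are the largest constants $D \geq 0$ in the following inequalities, respectively:
\begin{enumerate}
\item Cheeger's inequality: $\tilde I(t) \geq D t$ for all $t \in [0,1/2]$.
\item Poincar\'e's inequality: $D \norm{f - E_\mu f}_{L_2(\mu)} \leq \norm{|\nabla f|}_{L_2(\mu)}$ for all $f$ of finite energy.
\item Exponential concentration: $\mu(|f-E_\mu f| \geq t) \leq e^{1-Dt}$ for all $1$-Lipschitz $f$ and $t>0$.
\item First-Moment concentration: $\norm{f - E_\mu f}_{L_1(\mu)} \leq 1/D$ for all $1$-Lipschitz $f$.
\end{enumerate}
\end{dfn*}

On a weighted manifold, each of these inequalities implies the next. By the theorems of Maz'ya and Cheeger \cite{Mazya,Cheeger} and of Gromov and V. Milman \cite{GM}:
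\begin{equation} \label{eq:hierarchy}
D_{Che} \leq 2 D_{Poin} ~, \qquad D_{Poin} \leq C D_{Exp} ~, \qquad D_{Exp} \leq C D_{FM} ~.
\end{equation}

\subsection{Reversing the Hierarchy}

None of the implications in (\ref{eq:hierarchy}) has a converse in general. The first has one under the condition $CD(0,\infty)$, meaning that $Ric + Hess\, \psi \geq 0$ and that the boundary is convex. This is due to Buser \cite{Buser} and Ledoux \cite{Led04}. The main theorem of \cite{Mil09} reverses all three.

\begin{thm}[E. Milman] \label{thm:Milman}
Under $CD(0,\infty)$, $D_{Che} \simeq D_{Poin} \simeq D_{Exp} \simeq D_{FM}$.
\end{thm}

Milman \cite{Mil10} later showed that a single bound $\alpha(r)<1/2$ is enough to give Cheeger's inequality, and that faster decay of $\alpha$ gives a correspondingly stronger isoperimetric inequality. Ledoux \cite{Led11} obtained results of this kind by combining semi-group estimates with concavity of the isoperimetric profile. See \cite{GRS} for an approach through optimal transport, and \cite{DM} for Buser's inequality on non-smooth spaces. For log-concave measures in Euclidean space, the recent proofs of the Kannan--Lov\'asz--Simonovits conjecture \cite{SZ,BKL,BK} show that it is enough to test linear functions.

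When the curvature assumption has been relaxed, the statement has changed as well. Under a negative lower bound on the curvature one has to assume sufficiently strong Gaussian concentration \cite{Mil10}. In negative effective dimension one obtains an inequality weaker than Cheeger's \cite{Mil17}.

We relax the assumption in another way. The condition $CD(0,\infty)$ is the case $\kappa=1$ of the commutation estimate (see \cite{BGL}):
\begin{equation} \label{eq:G1}
|\nabla P_t f| \leq \kappa \, P_t |\nabla f| \qquad \forall t > 0 ~.
\end{equation}
With $\kappa = 1$ this also holds on $RCD(0,\infty)$ spaces \cite{AGS,Savare}, which include the non-smooth limits treated in \cite{Mil09}. With $\kappa>1$ it imposes no sign on the curvature:
\begin{itemize}
\item Every closed smooth weighted manifold satisfies (\ref{eq:G1}) for some $\kappa$. For $t \leq 1$ use a lower curvature bound. For $t \geq 1$ use $|\nabla P_t f| \leq a \norm{|\nabla f|}_{L_1(\mu)} \leq a' P_t|\nabla f|$, with $a,a'$ depending on the manifold.
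\item The estimate passes to products of any number of factors (by Minkowski's inequality), and to quotients by finite groups of measure-preserving isometries, with no change in $\kappa$.
\item It holds on compact quotients of the Heisenberg group \cite{Li} and on compact metric graphs \cite{BaKe}, where a lower Ricci bound need not exist.
\end{itemize}
It is known that Ledoux's proof of Buser's inequality tolerates a constant in (\ref{eq:G1}); see \cite{BaKe}. The remaining implications of Theorem \ref{thm:Milman} were obtained from concavity of the profile, which is lost when $\kappa>1$.

\subsection{Main Theorem}

We use a condition weaker than (\ref{eq:G1}), stated in terms of the resolvent:
\[
R_\theta := \theta (\theta - L)^{-1} = \int_0^\infty \theta e^{-\theta t} P_t \, dt ~.
\]

\begin{dfn*}
Let $\kappa \geq 1$. The space $(\Omega,d,\mu)$ is \emph{convex up to $\kappa$} if for all $\theta > D_{Poin}^2$ and all bounded $\phi \geq 0$ of finite energy:
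\begin{equation} \label{eq:H}
|\nabla R_\theta(\phi^2)|^2 \leq 4 \kappa^2 \, R_\theta(\phi^2) \, R_\theta\brac{|\nabla \phi|^2 + \theta \phi^2} ~.
\end{equation}
\end{dfn*}

The restriction on $\theta$ says that only time scales $1/\theta$ below the relaxation time are tested. Under (\ref{eq:G1}) we have $|\nabla R_\theta(\phi^2)| \leq 2 \kappa R_\theta(\phi |\nabla \phi|)$. By Cauchy--Schwarz, (\ref{eq:H}) then holds for every $\theta>0$, even without the term $\theta \phi^2$. Theorem \ref{thm:Milman} is therefore contained in the case $\kappa = 1$ of our Main Theorem.

\begin{thm} \label{thm:Main}
If $(\Omega,d,\mu)$ is convex up to $\kappa$, and in particular if (\ref{eq:G1}) holds, then:
\[
D_{Poin} \leq C \kappa \, D_{Che} ~, \qquad D_{Exp} \leq C \kappa \, D_{Poin} ~, \qquad D_{FM} \leq C \kappa^3 D_{Poin} ~.
\]
Consequently $D_{FM} \leq C \kappa^4 D_{Che}$, and all of the implications in (\ref{eq:hierarchy}) are reversed.
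\end{thm}

The two refinements from \cite{Mil10} extend as well.

\begin{thm} \label{thm:profile}
Let $(\Omega,d,\mu)$ be convex up to $\kappa$, let $r>0$, and let $v,\eta \in (0,1/2]$.
\begin{enumerate}
\item If $\alpha(r) < v/(250 \kappa^2)$, then $\displaystyle \tilde I(t) \geq \frac{c \log(1/v)}{\kappa^2 r} \, t$ for all $t \leq v/2$.
\item If $\alpha(r) \leq 1/2 - \eta$, then $D_{Che} \geq \eta^{C \kappa^2}/r$.
\end{enumerate}
\end{thm}

For instance, Gaussian concentration implies a Gaussian isoperimetric inequality, and any non-trivial concentration implies Cheeger's inequality. The constants do not depend on the dimension.

\subsection{Optimality}

One example shows that all of the powers of $\kappa$ in the Main Theorem are attained simultaneously. It also shows that the exponential dependence on $\kappa^2$ in Theorem \ref{thm:profile} (2) is necessary.

\begin{thm} \label{thm:sharp}
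For every sufficiently large $\kappa$, there is a measure with smooth positive density on a compact interval which is convex up to $\kappa$ and satisfies:
\[
D_{Che} \simeq \kappa^{-2} , \quad D_{Poin} \simeq \kappa^{-1} , \quad D_{Exp} \simeq 1 , \quad D_{FM} \simeq \kappa^2 , \quad \alpha(e^{-c\kappa^2}) \leq 1/4 ~.
\]
\end{thm}

This optimality refers to the hypothesis (\ref{eq:H}). We do not determine the best powers of $\kappa$ under the stronger hypothesis (\ref{eq:G1}), but see Remark \ref{rem:no-neck}.

The estimate (\ref{eq:G1}) is the first member of the scale:
\begin{equation} \label{eq:Gp}
|\nabla P_t f| \leq \kappa \, (P_t |\nabla f|^p)^{1/p} \qquad \forall t>0 ~.
\end{equation}
When $\kappa=1$ the value of $p$ is irrelevant on a smooth manifold, since each of these estimates characterizes non-negative curvature (see \cite{RS,BGL}). When $\kappa>1$ it is decisive.

\begin{thm} \label{thm:fail}
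For every $p>1$ and $\kappa>1$, there is a measure with smooth positive density on a half-line which satisfies (\ref{eq:Gp}), and for which $D_{FM}>0$ but $D_{Exp} = D_{Poin} = D_{Che} = 0$.
\end{thm}

Thus (\ref{eq:Gp}) reverses the hierarchy if and only if $p=1$ or $\kappa=1$.

\subsection{Application to Markov Chains}

The method also works in the absence of a chain rule. Let $q(x,y)$ be the jump rates of an irreducible Markov chain on a finite set $\Omega$, reversible with respect to $\mu$. Set:
\begin{align*}
Lf(x) &:= \sum_y q(x,y) (f(y)-f(x)) ~, \\
\Gamma(f,g)(x) &:= \frac12 \sum_y q(x,y) (f(y)-f(x))(g(y)-g(x)) ~,
\end{align*}
and $|\nabla f|^2 = \Gamma(f) := \Gamma(f,f)$. The chain satisfies $CD(0,\infty)$ if $L \Gamma(f) \geq 2 \Gamma(f,Lf)$ for all $f$. In the definition of $D_{FM}$, ``$1$-Lipschitz'' now means that $\Gamma(f) \leq 1$. The length of the longest jump is:
\[
J := \max \set{|f(y)-f(x)| \;;\; q(x,y)>0 \,,\; \Gamma(f) \leq 1} ~.
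\]

\begin{thm} \label{thm:chains}
If the chain satisfies $CD(0,\infty)$, then:
\[
\frac{1}{D_{FM}} \leq \frac{1}{D_{Poin}} \leq C \brac{\frac{1}{D_{FM}} + J} ~.
\]
\end{thm}

The term $J$ cannot be dropped. The two-point chain with rates $1$ and $\eps<1$ satisfies $CD(0,\infty)$, and has $D_{Poin} \simeq J \simeq 1$ and $D_{FM} \simeq 1/\eps$. On a graph with unit rates along the edges we have $J \leq \sqrt 2$. Hence $\min(D_{Poin},1) \simeq \min(D_{FM},1)$ for all finite connected $CD(0,\infty)$ graphs, whatever their degrees.

For such graphs, Chung, Lin and Yau \cite{CLY} bounded the spectral gap in terms of the diameter, and Klartag, Kozma, Ralli and Tetali \cite{KKRT} proved Buser's inequality. Erbar and Fathi \cite{EF} asked for a discrete form of Theorem \ref{thm:Milman} in the context of entropic curvature, and M\"unch \cite{Mu23} found one under non-negative Ollivier curvature. We are not aware of an earlier one under the Bakry--\'Emery condition.

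\subsection{Ingredients in Proof of Main Theorem}

A small spectral gap may be caused by a set $A$ of very small measure, whereas first moments only detect sets of substantial measure. We have to carry information from $A$ to the bulk of the space. Moreover, (\ref{eq:H}) may only be used a bounded number of times, since each use costs a factor $\kappa$.

Let $\phi$ be a Dirichlet ground state of $A$ with eigenvalue $\lambda$, and put $u = R_\theta(\phi^2)$ with $\theta \simeq \lambda$. From $L(\phi^2) \geq 2|\nabla \phi|^2 - 2\lambda \phi^2$ we get $R_\theta |\nabla \phi|^2 \leq C \lambda u$ at every point. A single use of (\ref{eq:H}) then shows that $\log u$ is $C\kappa\sqrt\lambda$-Lipschitz on the whole space. On the other hand, $Lu = \theta u$ outside $A$. This forces a definite flux through the level sets of $u$, which prevents $\log u$ from being concentrated. The passage from spectral gap to isoperimetry is the argument of Bakry and Ledoux \cite{BL,Led04}, rewritten for resolvents.

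Section \ref{sec:prelim} fixes the setting. The Main Theorem is proved in Section \ref{sec:resolvent}, and Theorems \ref{thm:profile} and \ref{thm:chains} in Section \ref{sec:extensions}. The examples are in Section \ref{sec:optimality}.

\section{Dirichlet Forms and Resolvents} \label{sec:prelim}

We assume that $L$ is the generator of a strongly local symmetric Dirichlet form $(\E,\D)$ on $L_2(\mu)$, with $1 \in \D$, which admits a carr\'e du champ (see \cite[Chapter I]{BH}). Thus $\E(f,g) = \int \Gamma(f,g) d\mu$, where $\Gamma$ obeys the chain and Leibniz rules. We write $\E(f) := \E(f,f)$ and $|\nabla f|^2 := \Gamma(f,f)$. Recall that $|\nabla f|=0$ almost everywhere on each level set of $f$. ``Finite energy'' means membership in $\D$.

The form is tied to the metric by two assumptions. Every bounded $1$-Lipschitz function lies in $\D$ and has $|\nabla f| \leq 1$. Conversely, every bounded $f \in \D$ with $|\nabla f| \leq 1$ has a $1$-Lipschitz version. These hold in all of the diffusion examples of the Introduction. In particular, no approximation argument is needed for convex domains or log-concave measures.

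The operator $R = R_\theta$ is symmetric and Markov, and:
\begin{equation} \label{eq:res}
\E(Rf,g) = \theta \int (f - Rf) g \, d\mu \qquad \forall f \in L_2(\mu) \,,\; g \in \D ~.
\end{equation}
For bounded $\phi,\chi \in \D$, the Leibniz rule gives $\E(\phi,\phi\chi) = \int \chi |\nabla \phi|^2 d\mu + \frac12 \E(\phi^2,\chi)$. Taking $\chi = Rg$ with $g$ bounded and using (\ref{eq:res}), we obtain:
\begin{equation} \label{eq:identity}
\E(\phi, \phi \, Rg) = \int g \brac{ R |\nabla \phi|^2 + \frac{\theta}{2} \brac{\phi^2 - R(\phi^2)} } d\mu ~.
\end{equation}

For a Borel set $A$, let $\lambda(A)$ be the infimum of $\E(\phi)/\int \phi^2 d\mu$ over all non-zero $\phi \in \D$ vanishing almost everywhere outside $A$. Let $\Lambda(v) := \inf \set{\lambda(A) \,;\, \mu(A) \leq v}$. Then:
\begin{equation} \label{eq:Lambda}
\tfrac12 D_{Poin}^2 \leq \Lambda(1/2) \leq D_{Poin}^2 ~.
\end{equation}
The first inequality holds because $(E_\mu \phi)^2 \leq \mu(A) \int \phi^2 d\mu$. For the second, subtract a median from $f$ and split the result into its positive and negative parts.

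Ground states need not exist in this generality. The following substitute is enough.

\begin{lem} \label{lem:ground}
If $\lambda > \lambda(A)$, then there is a non-zero $\phi \in \D$ with $0 \leq \phi \leq 1_A$, such that $\E(\phi,\phi\chi) \leq \lambda \int \phi^2 \chi \, d\mu$ for all bounded non-negative $\chi \in \D$.
\end{lem}
\begin{proof}
Consider the functional $\E(\sqrt f) - \lambda \int f d\mu$ on the weakly compact convex set $\set{0 \leq f \leq 1_A} \subset L_2(\mu)$, with the value $+\infty$ when $\sqrt f \notin \D$. It is convex, since $\E(\sqrt{\phi_0^2+\phi_1^2}) \leq \E(\phi_0) + \E(\phi_1)$. It is lower semi-continuous in $L_2(\mu)$, since $\E$ is closed. Hence it attains its minimum at some $f = \phi^2$. Truncating and rescaling a test function for $\lambda(A)$ shows that the minimum is negative, so $\phi \neq 0$. The asserted inequality follows by comparing $\phi$ with $(1-t\chi)\phi$ and letting $t \downarrow 0$.
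\end{proof}

\section{The Resolvent Argument} \label{sec:resolvent}

In this section the space is assumed to be convex up to $\kappa$.

\subsection{From Concentration to Spectral Gap}

\begin{prop} \label{prop:u}
Let $\mu(A) \leq 1/2$ and $\lambda > \lambda(A)$, and set $H := 10 \kappa \sqrt{\lambda}$. There is a bounded positive function $u$ in the domain of $L$, such that $|\nabla u| \leq H u$, $\log u$ is $H$-Lipschitz, and:
\begin{equation} \label{eq:u}
Lu = 16 \lambda (1-z) u ~, \qquad \text{where} \quad 0 \leq z \leq \tfrac98 1_A ~.
\end{equation}
\end{prop}
\begin{proof}
Let $\theta = 16\lambda$, which exceeds $D_{Poin}^2$ by (\ref{eq:Lambda}). Take $\phi$ from Lemma \ref{lem:ground}, and set $u := R_\theta(\phi^2)$. For bounded $g \geq 0$, the lemma gives $\E(\phi,\phi R_\theta g) \leq \lambda \int g u \, d\mu$. Since $g$ is arbitrary, (\ref{eq:identity}) yields:
\begin{equation} \label{eq:key}
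R_\theta |\nabla \phi|^2 + 8 \lambda \phi^2 \leq 9 \lambda u \qquad \text{almost everywhere} ~.
\end{equation}
Inserting this into (\ref{eq:H}), we get $|\nabla u|^2 \leq 4\kappa^2 (9\lambda + 16 \lambda) u^2 = H^2 u^2$.

It follows that $\log(u+1/k)$ has an $H$-Lipschitz version for every $k \geq 1$. Letting $k \to \infty$, we find that $u(x) \leq e^{H d(x,y)} u(y)$ for all $x,y$ outside a null set. Since $\int u \, d\mu = \int \phi^2 d\mu > 0$, the function $u$ has a positive version whose logarithm is $H$-Lipschitz. Finally $Lu = \theta(u - \phi^2)$, and $z := \phi^2/u \leq \frac98 1_A$ by (\ref{eq:key}).
\end{proof}

These conclusions are unchanged when $u$ is multiplied by a positive constant. We test (\ref{eq:u}) against $\Phi_s(u)$, where:
\[
\Phi_s(t) := \min \set{1, (2-t/s)_+} ~.
\]
Note that $t \Phi_s(t) \leq s$ for all $t \geq 0$.

\begin{prop} \label{prop:FK}
If $0<v \leq 1/2$ and $\alpha(r) < v/(250\kappa^2)$, then:
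\[
\sqrt{\Lambda(v)} \geq \frac{\log(1/v)}{20 \kappa r} ~.
\]
\end{prop}
\begin{proof}
Let $\mu(A) \leq v$ and $\lambda > \lambda(A)$. Take $u$ and $H$ from Proposition \ref{prop:u}, with $u$ normalized so that $\mu(u \leq 1) \geq 1/4$ and $\mu(u \geq 1) \geq 3/4$. Put $s := 1/v$ and $m := \mu(u>s)$. By the gradient bound:
\[
\int \Phi_s(u) Lu \, d\mu = \frac1s \int_{\set{s<u<2s}} |\nabla u|^2 d\mu \leq 400 \kappa^2 \lambda s m ~.
\]
By (\ref{eq:u}):
\begin{align*}
\frac{1}{16\lambda} \int \Phi_s(u) Lu \, d\mu
&\geq \mu\brac{\set{1 \leq u \leq s} \setminus A} - \frac{s \mu(A)}{8} \\
&\geq \brac{\frac34 - m - \frac12} - \frac18 ~.
\end{align*}
Hence $(25 \kappa^2 s + 1) m \geq 1/8$, and so $m \geq v/(250\kappa^2)$.

Let $r_0 := (\log s)/(2H)$. The $r_0$-neighborhood of $\set{u \leq \sqrt s}$ misses $\set{u>s}$, and that of $\set{u > \sqrt s}$ misses $\set{u \leq 1}$. One of $\set{u \leq \sqrt s}$ and $\set{u > \sqrt s}$ has measure at least $1/2$. Therefore $\alpha(r_0) \geq \min(m,1/4) > \alpha(r)$, and $r_0<r$. This says that $\sqrt\lambda > \log(1/v)/(20\kappa r)$.
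\end{proof}

\subsection{From Spectral Gap to Isoperimetry}

The next lemma is the resolvent form of an inequality of Ledoux \cite{Led04}.

\begin{lem} \label{lem:Ledoux}
For every Borel set $A$ and every positive $\theta \geq D_{Poin}^2$:
\begin{equation} \label{eq:Ledoux}
\int 1_A (1_A - R_\theta 1_A) \, d\mu \leq \frac{10 \kappa}{\sqrt\theta} \, \mu^+(A) ~.
\end{equation}
\end{lem}
\begin{proof}
\end{proof}
\begin{proof}
Let $f \in \D$ with $0 \leq f \leq 1$. Let $\sigma > \theta$, $R = R_\sigma$ and $U = Rf$. For bounded $g$, (\ref{eq:res}) gives $\E(U,U Rg) = \sigma \int g \, R((f-U)U) \, d\mu$. Comparing with (\ref{eq:identity}):
\[
R |\nabla U|^2 = \frac\sigma2 \brac{R(2fU - U^2) - U^2} \leq \frac\sigma2 R(f^2) \leq \frac\sigma2 ~.
\]
Apply (\ref{eq:H}) to $\phi = \sqrt{1+U}$. This gives $|\nabla R^2 f|^2 \leq 8\kappa^2 (\sigma/8 + 2\sigma) \leq 25 \kappa^2 \sigma$.

Since $\xi/(\theta+\xi) = \int_\theta^\infty \xi (\sigma+\xi)^{-2} d\sigma$ for $\xi \geq 0$, the spectral theorem yields:
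\[
\int f (f - R_\theta f) \, d\mu = \int_\theta^\infty \E(f,R_\sigma^2 f) \, \frac{d\sigma}{\sigma^2} \leq \frac{10\kappa}{\sqrt\theta} \int |\nabla f| \, d\mu ~.
\]
We may assume that $\mu^+(A)<\infty$, so that $\mu(\overline A) = \mu(A)$. The functions $f_\eps := (1 - d(\cdot,A)/\eps)_+$ then converge to $1_A$ in $L_2(\mu)$ as $\eps \to 0$. They satisfy $\int |\nabla f_\eps| d\mu \leq (\mu(A_\eps) - \mu(A))/\eps$, and (\ref{eq:Ledoux}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
For the first inequality, assume that $D_{Poin}>0$ and take $\theta = D_{Poin}^2$. By the spectral theorem, the left-hand side of (\ref{eq:Ledoux}) is at least $\frac12 \mu(A)(1-\mu(A))$. Hence $D_{Poin} \leq 40 \kappa D_{Che}$.

For the second, let $\lambda > D_{Poin}^2$. By (\ref{eq:Lambda}) there is a set $A$ with $\mu(A) \leq 1/2$ and $\lambda(A) < \lambda$. Take $u$ and $H$ from Proposition \ref{prop:u}, and suppose that $D_{Exp} \geq 5H$. Normalize $u$ so that $E_\mu \log u = 0$. Then $E_\mu u \geq 1$, and:
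\[
\int |u-1| \, d\mu \leq \int_0^\infty e^t \mu(|\log u| \geq t) \, dt \leq \frac e4 < \frac79 ~.
\]
On the other hand, integrating (\ref{eq:u}) gives $\int_A u \, d\mu \geq \frac89 E_\mu u$. Therefore:
\[
\int |u-1| \, d\mu \geq \int_A (u-1) \, d\mu + \int_{\Omega \setminus A} (1-u) \, d\mu \geq \frac79 E_\mu u \geq \frac79 ~,
\]
a contradiction. Letting $\lambda \downarrow D_{Poin}^2$, we conclude that $D_{Exp} \leq 50 \kappa D_{Poin}$.

For the third, assume that $D_{FM}>0$. If $\mu(B) \geq 1/2$, then $0$ is a median of $d(\cdot,B)$. A median minimizes the $L_1(\mu)$ distance to the constants, so $\int d(x,B) d\mu \leq 1/D_{FM}$. Thus $\alpha(r) \leq 1/(r D_{FM})$. Proposition \ref{prop:FK} with $v = 1/2$ and $r = 501 \kappa^2/D_{FM}$, together with (\ref{eq:Lambda}), gives $D_{FM} \leq C \kappa^3 D_{Poin}$.
\end{proof}

\section{Extensions} \label{sec:extensions}

\subsection{General Concentration Functions}

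We continue to assume that the space is convex up to $\kappa$.

\begin{proof}[Proof of Theorem \ref{thm:profile} (1)]
Define $\theta$ by $\sqrt{2\theta} = \log(1/v)/(20\kappa r)$, so that $\Lambda(v) \geq 2\theta$ by Proposition \ref{prop:FK}. We claim that $\tilde I(t) \geq \sqrt\theta \, t/(40\kappa)$ for $t \leq v/2$. If $\theta < D_{Poin}^2$, this follows from $D_{Poin} \leq 40\kappa D_{Che}$, so assume that $\theta \geq D_{Poin}^2$.

Let $\mu(A) = t \leq v/2$, $U := R_\theta 1_A$ and $g := (U - 1/2)_+$. Since $\mu(g>0) \leq 2t \leq v$:
\[
2 \theta \norm{g}_{L_2(\mu)}^2 \leq \E(g) = \E(U,g) = \theta \int (1_A - U) g \, d\mu \leq \frac{\theta}{2} \sqrt t \, \norm{g}_{L_2(\mu)} ~.
\]
Hence $\int_A U d\mu \leq t/2 + \sqrt t \norm{g}_{L_2(\mu)} \leq 3t/4$, and the left-hand side of (\ref{eq:Ledoux}) is at least $t/4$. That quantity is the same for $A$ and for its complement, so the claim follows.
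\end{proof}

For the second part, we localize the proof of Proposition \ref{prop:FK}.

\begin{lem} \label{lem:step}
For all $r>0$ and $M \geq 3$:
\[
\alpha(r) - \alpha(Mr) \geq \frac{1}{3600\kappa^2} \min \set{ \frac12 - \alpha(r) \,,\, M^2 \alpha(Mr) } ~.
\]
\end{lem}
\begin{proof}
Let $\mu(B) \geq 1/2$, and put $\beta := 1 - \mu(B_{Mr})$, $\delta := \alpha(r) - \beta$ and $\eta := 1/2 - \alpha(r)$. It suffices to show that $3600 \kappa^2 \delta \geq \min(\eta,M^2\beta)$, and we may assume that $\eta,\beta>0$. The shell $B_{Mr} \setminus B_r$ has measure at most $\delta$.

Set $A := \Omega \setminus B_{2r}$ and $\lambda := (20\kappa r)^{-2}$. Consider the function of $d(\cdot,B)$ which rises linearly from $0$ to $1$ on $[2r,Mr]$ and is constant elsewhere. It shows that $\lambda(A) \leq 9\delta/(M^2 r^2 \beta)$. If $\lambda(A) \geq \lambda$, we are done.

Otherwise, take $u$ from Proposition \ref{prop:u}, where now $H = 1/(2r)$. Since $\mu(B_r) \geq 1/2+\eta$, we can normalize $u$ so that $B' := B_r \cap \set{u \leq 1}$ has measure at least $1/2$ and $B_r \cap \set{u \geq 1}$ has measure at least $\eta$. The $r$-neighborhood of $B'$ is contained in $B_{2r} \cap \set{u \leq 2}$. Hence the set $F := B_{2r} \cap \set{u>2}$ satisfies $\beta + \mu(F) \leq \alpha(r)$, that is, $\mu(F) \leq \delta$.

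Test (\ref{eq:u}) against $\chi \Phi_2(u)$, where $\chi := \Phi_r(d(\cdot,B))$ equals $1$ on $B_r$ and vanishes on $A$:
\[
16 \lambda \eta \leq -\E(u,\chi\Phi_2(u)) \leq \frac{(4H)^2}{2} \mu(F) + \frac{4H}{r} \mu(B_{2r} \setminus B_r) \leq \frac{4\delta}{r^2} ~.
\]
Thus $100\kappa^2 \delta \geq \eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile} (2)]
First apply Lemma \ref{lem:step} repeatedly with $M=3$. As long as $\alpha$ remains above $1/4$, each step multiplies $1/2-\alpha$ by at least $1+c\kappa^{-2}$. Hence $\alpha(r_1) \leq 1/4$ for some $r_1 \leq \eta^{-C\kappa^2} r$.

Next let $N := \lceil 14400 \kappa^2 \rceil$, and $M_k := 3\sqrt{N/k}$ for $1 \leq k < N$. If $r' \geq r_1$ and $\alpha(r') \leq (k+1)/N$, then $\alpha(M_k r') \leq k/N$. Indeed, otherwise $M_k^2 \alpha(M_k r') > 9$, and the lemma would give $\alpha(r') - \alpha(M_k r') \geq 1/N$, a contradiction. Use this for $k = N-1,\ldots,1$. Since $\prod_k M_k \leq (3\sqrt e)^N$, we obtain $r_2 \leq e^{C\kappa^2} r_1$ with $\alpha(r_2) \leq 1/N < 1/(500\kappa^2)$.

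Proposition \ref{prop:FK}, (\ref{eq:Lambda}) and the Main Theorem now give $D_{Che} \geq c/(\kappa^2 r_2)$. This is at least $\eta^{C\kappa^2}/r$, because $\eta \leq 1/2$.
\end{proof}

\subsection{Markov Chains}

For a chain, $CD(0,\infty)$ only provides (\ref{eq:Gp}) with $p=2$ and $\kappa=1$, so Proposition \ref{prop:u} needs a different proof. We construct the analogue of $w = \log u$ directly. To do so we add a source term to the modified heat equation $\partial_t w = Lw + \Gamma(w)$, which M\"unch \cite{Mu19} used to prove a Li--Yau inequality on graphs.

\begin{prop} \label{prop:w}
There is a universal $\eps_0>0$ with the following property. Let the chain satisfy $CD(0,\infty)$, let $\lambda := D_{Poin}^2$, and assume that $J \sqrt\lambda \leq \eps_0$. Then there are a set $A$ with $\mu(A) \leq 1/2$ and functions $w,z$ such that:
\[
Lw + \Gamma(w) = 16\lambda(1-z) ~, \qquad 0 \leq z \leq \tfrac98 1_A ~, \qquad \Gamma(w) \leq 54 \lambda ~.
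\]
\end{prop}
\begin{proof}
Let $\phi$ be the positive part of an eigenfunction with eigenvalue $\lambda$, with the sign chosen so that $A := \set{\phi>0}$ has measure at most $1/2$. Then $L\phi \geq -\lambda\phi$ on $\Omega$. Put $\theta := 16\lambda$, and solve the system of ordinary differential equations:
\[
\partial_t w = Lw + \Gamma(w) - \theta(1-z) ~, \qquad z := \phi^2 e^{-w} ~,
\]
starting from a constant so large that $z \leq 1$. Let $Q := \Gamma(w) + 3\theta z$. Initially $Q \leq 48\lambda$, and we claim that $Q \leq 54\lambda$ at all times.

Consider an initial time interval on which $Q \leq 100\lambda$. Fix $x \in \Omega$, and for $q(x,y)>0$ write:
\[
a := w(y)-w(x) ~, \quad b := (\phi(y)-\phi(x)) e^{-w(x)/2} ~, \quad \zeta := \phi(x) e^{-w(x)/2} ~.
\]
Then $z(x) = \zeta^2$, $z(y) = (\zeta+b)^2 e^{-a}$ and $|a| \leq 10\eps_0$. For small $\eps_0$, the operator $L_w h := Lh + 2\Gamma(w,h)$ has non-negative jump rates $q(x,y)(1+a)$. By $CD(0,\infty)$:
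\[
(\partial_t - L_w) \Gamma(w) = 2\Gamma(w,Lw) - L\Gamma(w) + 2\theta\Gamma(w,z) \leq 2\theta\Gamma(w,z) ~.
\]
Below, $\sum$ stands for $\sum_y q(x,y)$, and $\mathrm{err}$ is any term bounded in absolute value by $C|a|(a^2\zeta^2+b^2)$. Expanding in powers of $a$, we have at the point $x$:
\begin{align*}
2\Gamma(w,z) &= \sum a \brac{(\zeta+b)^2 e^{-a} - \zeta^2} = \sum \brac{2a\zeta b - a^2\zeta^2 + \mathrm{err}} ~, \\
(\partial_t - L_w) z &= \theta z(1-z) - \sum \brac{(1+a)e^{-a}(\zeta+b)^2 - (1-a^2/2)\zeta^2} \\
&= \theta z(1-z) - \sum \brac{2\zeta b + b^2 + \mathrm{err}} ~.
\end{align*}
Moreover, $\sum 2\zeta b = 2 e^{-w} \phi L\phi \geq -2\lambda z$. Therefore:
\[
\frac1\theta (\partial_t - L_w) Q \leq -\sum \brac{a^2\zeta^2 - 2a\zeta b + 3b^2 + \mathrm{err}} + 6\lambda z + 3\theta z(1-z) ~.
\]
The quadratic form $X^2/2 - 2XY + 3Y^2$ is positive definite. So for small enough $\eps_0$, the sum above is at least $\frac12 \sum a^2\zeta^2 = z\Gamma(w)$. We arrive at:
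\[
(\partial_t - L_w) Q \leq \theta z (54\lambda - Q) ~.
\]
By the maximum principle, $Q \leq 54\lambda$ on our time interval. By continuity $Q$ never reaches $100\lambda$, and the claim follows.

In particular, $z \leq \frac98 1_A$ and $\Gamma(w) \leq 54\lambda$. The first bound keeps $w$ bounded from below on $A$. By irreducibility, the second then keeps it bounded from below on $\Omega$. The function $\partial_t w$ is initially non-positive and is annihilated by $\partial_t - L_w + \theta z$, so it stays non-positive. Hence the solution exists for all times and decreases to a stationary solution, which has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chains}]
The first inequality follows from Cauchy--Schwarz. For the second, we may assume that $J D_{Poin} \leq \eps_0$, and take $w$ and $z$ from Proposition \ref{prop:w}. The equation for $w$ shows that $|Lw| \leq 70\lambda$. Integrating it gives $\int \Gamma(w) d\mu \geq 16\lambda(1-9/16) = 7\lambda$. Hence:
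\[
7\lambda \leq \int \Gamma(w) \, d\mu = -\int (w - E_\mu w) Lw \, d\mu \leq 70\lambda \, \frac{\sqrt{54\lambda}}{D_{FM}} ~,
\]
and so $D_{FM} \leq 74 D_{Poin}$.
\end{proof}

\section{Optimality} \label{sec:optimality}

\subsection{The Dependence on $\kappa$}

Let $\mu$ have density proportional to a smooth function $\rho>0$ on $[a,b]$, and fix $\theta>0$. Let $h_-$ and $h_+$ be positive solutions of $(\rho h')' = \theta \rho h$ with $h_-'(a) = 0$ and $h_+'(b) = 0$, and set $\ell_\pm := |h_\pm'|/h_\pm$. Given $x \in (a,b)$, put $I_- := [a,x]$ and $I_+ := [x,b]$. Let $\nu_\pm$ be the probability measure on $I_\pm$ with density proportional to $h_\pm \rho$.

The Green function of $\theta - L$ is a multiple of $h_-(x \wedge y) h_+(x \vee y)$, and $\theta \int_{I_\pm} h_\pm \rho = \rho(x) |h_\pm'(x)|$. It follows that at the point $x$:
\begin{equation} \label{eq:Green}
R_\theta f = \frac{\ell_- \nu_-(f) + \ell_+ \nu_+(f)}{\ell_- + \ell_+} ~, \qquad
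(R_\theta f)' = \frac{\ell_- \ell_+ \brac{\nu_+(f) - \nu_-(f)}}{\ell_- + \ell_+} ~.
\end{equation}
In particular, $|(R_\theta f)'| \leq \max(\ell_-,\ell_+) R_\theta f$ for $f \geq 0$. So (\ref{eq:H}) holds as soon as $\ell_\pm \leq 2\kappa\sqrt\theta$. We estimate $\ell_\pm$ by Dirichlet's principle:
\begin{equation} \label{eq:Dirichlet}
\rho(x) \ell_\pm(x) = \min \set{ \int_{I_\pm} \brac{(g')^2 + \theta g^2} \rho \, dy \;;\; g(x) = 1 } ~.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $K$ be large, and define:
\[
[a,b] := [e^{-K^2},2K] ~, \qquad \rho_0(x) := \frac{e^{-x} + e^{-K}}{x} ~, \qquad \rho := \omega \rho_0 ~.
\]
The smooth factor $\omega$ creates a neck. It satisfies $1/K \leq \omega \leq 1$, $\omega(3K/2) = 1/K$, and $\omega = 1$ outside $N := [3K/2-1,3K/2+1]$. Note that $\int \rho \simeq K^2$, that $\rho_0$ is decreasing, and that $\rho_0$ varies by a factor of at most $4$ on $[K,2K]$.

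\smallskip
\emph{The constants.} A $1$-Lipschitz function satisfies $|f(x) - E_\mu f| \leq x + \int y \, d\mu(y)$. Since $\int x \, d\mu \leq C/K^2$ and $\int e^{x/4} d\mu \leq C$, we have $D_{FM} \geq cK^2$ and $D_{Exp} \geq c$. The set $[3K/2,2K]$ shows that $D_{Che} \leq C/K^2$. By Cauchy--Schwarz, and since $\int 1/\omega \leq 4K$:
\[
\int (f - f(a))^2 d\mu \leq \E(f) \int_a^b \int_a^x \frac{\rho(x)}{\rho(y)} \, dy \, dx \leq 8K^2 \E(f) ~.
\]
Hence $D_{Poin} \geq 1/(3K)$.

For $r = e^{-cK^2}$ with $c$ small enough, we have $\mu([r,b]) \leq 1/4$. Every set of measure at least $1/2$ then meets $[a,r)$, and its $r$-neighborhood contains $[a,r)$. Thus $\alpha(r) \leq 1/4$.

\smallskip
\emph{Convexity up to $CK$.} Let $\sigma := \max(\sqrt\theta,1/K)$. We claim that:
\begin{equation} \label{eq:ell}
\ell_\pm \leq C K \sigma ~.
\end{equation}
Use $g(y) = (1-|y-x|/s)_+$ in (\ref{eq:Dirichlet}). If $\rho_0 \leq C\rho_0(x)$ on the support of $g$ in $I_\pm$, this gives $\omega(x) \ell_\pm(x) \leq C(1/s + \theta s)$. Put $x_1 := 1/(K\sigma) \leq 1$. The following choices give (\ref{eq:ell}):
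\begin{itemize}
\item For $\ell_+$, take $s = 1/\sqrt\theta$.
\item For $\ell_-$ and $x \in N$, take $s = 1/(4\sigma) \leq K/4$.
\item For $\ell_-$ and $x \geq x_1$ outside $N$, take $s = x_1/2$.
\item For $\ell_-$ and $x \leq x_1$, use $g \equiv 1$ instead, which gives $\ell_-(x) \leq C\theta K^2 x \leq CK\sigma$.
\end{itemize}
If $\theta > D_{Poin}^2$, then $\sigma \leq 3\sqrt\theta$. Hence the space is convex up to $\kappa := CK$.

\smallskip
Combining the above estimates with the Main Theorem, we obtain:
\[
cK^2 \leq D_{FM} \leq CK^3 D_{Poin} \leq CK^4 D_{Che} \leq CK^2 ~,
\]
and $c \leq D_{Exp} \leq CKD_{Poin} \leq C$. So all four constants have the asserted order.
\end{proof}

\begin{rem} \label{rem:no-neck}
The exponents $1$ and $3$ in the passage from concentration to spectral gap are not an artifact of the weak hypothesis (\ref{eq:H}). They remain optimal if one assumes that $|\nabla R_\theta f| \leq \kappa R_\theta |\nabla f|$ for all $\theta>0$. To see this, take $\omega \equiv 1$ above. Then (\ref{eq:ell}) still holds, and (\ref{eq:Dirichlet}) gives $\ell_+ \leq C\min(\sqrt\theta,K\theta)$. By Fubini's theorem, $|\nu_\pm(f) - f(x)| \leq \theta^{-1} \nu_\pm(\ell_\pm |f'|)$. So by (\ref{eq:Green}):
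\[
|(R_\theta f)'| \leq \theta^{-1} \norm{\ell_-}_\infty \norm{\ell_+}_\infty R_\theta |f'| \leq CK \, R_\theta |f'| ~.
\]
The estimates $D_{FM} \geq cK^2$, $D_{Exp} \geq c$ and $\alpha(e^{-cK^2}) \leq 1/4$ are unaffected, while the test function $(x-K)_+$ shows that $D_{Poin} \leq C/K$.
\end{rem}

\subsection{The Exponent $p$}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Let $0<\delta<1/2$. On $[e,\infty)$, let $d\mu = e^{-\psi} dx$, where $\psi'(x) = (\log x)^{-\delta}$. This measure has a finite first moment and no exponential moment. Hence $D_{FM}>0$ and $D_{Exp} = 0$, and $D_{Poin} = D_{Che} = 0$ by (\ref{eq:hierarchy}).

Let $dX_t = \sqrt2 \, dW_t - \psi'(X_t) dt$ with $X_0 = x$, where $W$ is a Brownian motion, and let $\tau$ be the hitting time of $e$. The derivative $(P_t f)'$ vanishes at $e$ and evolves by the operator $\partial_x^2 - \psi' \partial_x - \psi''$. By the Feynman--Kac formula:
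\begin{equation} \label{eq:FK}
(P_t f)'(x) = \mathbb{E} \brac{f'(X_t) Z_t} ~, \qquad Z_t := 1_{\set{t<\tau}} \exp\brac{-\int_0^t \psi''(X_s) ds} ~.
\end{equation}
We claim that for all $x \geq e$ and $t>0$:
\begin{equation} \label{eq:spread}
\mathbb{P}(X_t \leq x^{1/4} \,,\, t<\tau) \leq C x^{-1/8} ~.
\end{equation}
The event is empty unless $x \geq e^4$, in which case $x^{1/4} \leq x/2$. If $t \leq x/4$, then since $\psi' \leq 1$ the event forces $\sqrt2 |W_t| \geq x/4$, which has probability at most $8/x$. If $t > x/4$, let $k_t$ be the Lebesgue density of the process killed at time $\tau$. Integrating by parts, and using $\psi'' \leq 0$ and Nash's inequality on the line:
\[
\frac{d}{dt} \int k_t^2 = -2 \int (k_t')^2 + \int \psi'' k_t^2 \leq -c \brac{\int k_t^2}^3 ~.
\]
Hence $\int k_t^2 \leq C/\sqrt t$. By Cauchy--Schwarz, the probability in (\ref{eq:spread}) is at most $C x^{1/8} t^{-1/4} \leq Cx^{-1/8}$. This proves the claim.

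Next, $(\partial_x^2 - \psi'\partial_x - \psi''/\delta) \log x = -1/x^2 \leq 0$, so $Z_t^{1/\delta} \log X_{t \wedge \tau}$ is a supermartingale. By Cauchy--Schwarz and (\ref{eq:spread}):
\[
\brac{\mathbb{E} \, Z_t^{1/(2\delta)}}^2 \leq \log x \cdot \mathbb{E} \, \frac{1_{\set{t<\tau}}}{\log X_{t\wedge \tau}} \leq 4 + C x^{-1/8} \log x \leq C_0 ~,
\]
with $C_0$ universal. Choose $\delta$ so small that $C_0^\delta \leq \kappa$ and that the exponent conjugate to $p$ is at most $1/(2\delta)$. Applying H\"older's inequality to (\ref{eq:FK}) now gives (\ref{eq:Gp}).
\end{proof}

\end{document}
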